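\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sg}[1]{\langle #1\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Br}{Br}

\begin{document}

\title[Admissibility under extensions via local duality]
{Admissibility under extension of number fields via local duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M/K$ be an extension of number fields. For a large class of finite
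groups, Neftin and Vishne proved that a $K$-admissible group with the
Grunwald--Neukirch property over $M$ is $M$-admissible if and only if it
satisfies Liedahl's condition over $M$. Their proof rests on the
Jannsen--Wingberg presentation of the absolute Galois group of a $p$-adic
field, and excludes $17$ `sensitive' local extensions. We give a short proof
which uses local duality instead, and applies to every extension $M/K$.
\end{abstract}

\maketitle

\section{Introduction}

A finite group $G$ is \emph{realizable} over a field $K$ if there is a
$G$-extension $L/K$, that is, a Galois extension with group $G$. It is
\emph{$K$-admissible} if $L$ can be taken to be a maximal subfield of a
central division algebra over $K$. Schacher \cite{Sch} showed that over a
number field this amounts to realizing $G$ with large enough decomposition
groups. Liedahl \cite{Lie} derived a necessary condition: for each prime $p$
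dividing $|G|$, either $p$ has at least two prime divisors in $K$, or a
$p$-Sylow subgroup $G(p)$ has a metacyclic presentation of a special kind
(Definition~\ref{def:lie}). When this holds, $G$ is said to satisfy
\emph{Liedahl's condition} over $K$.

Neftin and Vishne \cite{NV} asked when a $K$-admissible group stays admissible
over a finite extension $M$. If $G$ has the Grunwald--Neukirch (GN) property
over $M$ (Definition~\ref{def:GN}), the question is local, and the heart of
the matter is the following statement.

\begin{thm}\label{thm:local}
Let $m/k$ be a finite extension of $p$-adic fields, $p$ odd. Let $G$ be a
finite group which is realizable over $k$ and has a normal $p$-Sylow subgroup
$P$. Then some subgroup of $G$ containing $P$ is realizable over $m$.
\end{thm}

It leads to the main theorem.

\begin{thm}\label{thm:main}
Let $M/K$ be an extension of number fields, and let $G$ be a $K$-admissible
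group with the GN-property over $M$. Suppose that the $2$-Sylow subgroups of
$G$ are metacyclic, and that each of the other Sylow subgroups is normal or
metacyclic. Then $G$ is $M$-admissible if and only if it satisfies Liedahl's
condition over $M$.
\end{thm}

These are Theorems~1.6 and~1.8 of \cite{NV} with one hypothesis deleted.
There, $m/k$ and the completions of $M/K$ must avoid a list of $17$
`sensitive' extensions, and it is left open whether this is necessary. The
hypotheses on the Sylow subgroups cannot be dropped, by
\cite[Examples~1.5 and~1.10]{NV}.

The proof in \cite{NV} works with the Jannsen--Wingberg presentation \cite{JW}
of the absolute Galois group. It treats extensions of degree prime to $p$,
totally ramified extensions and extensions of $p$-power residue degree
separately, and then goes through the small degrees. Metacyclic groups are
handled with the help of the classification of Demu\v{s}kin groups. We use
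neither of these structure theorems, and the ramification of $m/k$ plays no
role. Our local tools are Tate's duality theorem, his Euler characteristic
formula and the Hilbert symbol.

The idea is as follows. After a reduction, $G$ is a quotient of a Frattini
extension of an explicit Kummer-theoretic Galois group over $k$. When
$[m:k]\geq 3$, there is enough room to realize that explicit group over $m$
using radicands whose Hilbert symbols are all trivial. Duality then shows that
the resulting Frattini embedding problem is solvable.

Several ingredients have predecessors. The passage from
Theorem~\ref{thm:local} to Theorem~\ref{thm:main} follows \cite{NV}, as does
the idea of spending half of the rank over $m$ to get rid of the obstructions.
Wingberg \cite{Win1} used invariant isotropic submodules to construct free
quotients of Demu\v{s}kin groups with operators. Proposition~\ref{prop:lift}
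is a variant of a theorem of Lur'e \cite{Lur} on Frattini embedding problems
for $p$-extensions of local fields, which was generalized in \cite{Win2}. We
prove what we need directly, and quote none of these results.

Section~\ref{sec:pre} collects the standard facts and deals with metacyclic
groups. Theorem~\ref{thm:local} is proved in Section~\ref{sec:local}, and
Theorem~\ref{thm:main} in Section~\ref{sec:global}.

\section{Preliminaries}\label{sec:pre}

\subsection{Admissibility and the GN-property}

Primes of a number field include the archimedean ones. For a Galois extension
$L/K$ and a prime $v$ of $K$, we write $L_v$ for the completion of $L$ at some
prime above $v$.

\begin{thm}[{Schacher, \cite[\S2]{Sch}}]\label{thm:sch}
A finite group $G$ is admissible over a number field $K$ if and only if there
is a $G$-extension $L/K$ such that, for each prime $p$ dividing $|G|$, at least
two primes $v$ of $K$ have $\Gal(L_v/K_v)$ containing a $p$-Sylow subgroup
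of~$G$.
\end{thm}

\begin{defn}\label{def:GN}
The group $G$ has the \emph{GN-property} over $K$ if, given finitely many
primes $v$ of $K$ and for each of them a subgroup $G^v\leq G$ realizable over
$K_v$, some $G$-extension $L/K$ satisfies $\Gal(L_v/K_v)\cong G^v$ for all
these $v$.
\end{defn}

\subsection{Liedahl presentations}

\begin{defn}[\cite{Lie}]\label{def:lie}
A \emph{Liedahl presentation} of a $p$-group over a number field $K$ is a
presentation
$$\sg{x,y \mid x^a=y^i,\ y^n=1,\ x^{-1}yx=y^t}$$
such that the $t$-th power map on the $n$-th roots of unity $\mu_n$ is induced
by an element of $\Gal(K(\mu_n)/K)$, or equivalently, by an automorphism of
$\Q(\mu_n)$ fixing $K\cap\Q(\mu_n)$.
\end{defn}

Recall that the maximal tame extension of a local field with $q$ residue
classes has Galois group generated, as a profinite group, by $\sigma,\tau$
with the single relation $\sigma^{-1}\tau\sigma=\tau^q$ \cite[\S7.5]{NSW}. The
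next lemma is due to Liedahl; we recall the argument.

\begin{lem}\label{lem:tame}
Let $P$ be a $p$-group and $K$ a number field.
\begin{enumerate}
\item If $P$ is a subgroup of a group realizable over $K_v$, where $v\nmid p$,
then $P$ has a Liedahl presentation over $K$. In particular $P$ is metacyclic.
\item If $P$ has a Liedahl presentation over $K$, then $P$ is realizable over
$K_v$ for infinitely many $v$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $v$ is archimedean then $|P|\leq 2$, and we take $n=1$. Otherwise $P$
is the group of a tame extension of some finite extension $F$ of $K_v$. The
images $x,y$ of $\sigma,\tau$ give a presentation as above, where $n$ is the
order of $y$, $a=[P:\sg{y}]$, and $t$ is the number of residue classes of $F$.
The Frobenius of $F(\mu_n)/F$ fixes $K$ and raises $\mu_n$ to the $t$-th
power.

(2) By Chebotarev's theorem for $K(\mu_n)/K$, infinitely many primes $v$ have
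norm congruent to $t$ modulo $n$. For these, $\sigma\mapsto x$,
$\tau\mapsto y$ defines an epimorphism onto~$P$.
\end{proof}

\subsection{Galois cohomology of local fields}

Fix a prime $p$. A $p$-adic field is a finite extension $k$ of $\Q_p$ inside a
fixed algebraic closure; $\Gamma_k$ is its absolute Galois group, and $\mu$ is
the group of all roots of unity of $p$-power order. All homomorphisms are
continuous. The group $H^2(\Gamma_k,\mu)\cong\Q_p/\Z_p$ is the $p$-primary
part of $\Br(k)$.

\begin{thm}[{Tate, see \cite[(7.2.6) and (7.3.1)]{NSW}}]\label{thm:tate}
Let $D$ be a finite $\Gamma_k$-module of $p$-power order.
\begin{enumerate}
\item The pairing
$H^2(\Gamma_k,D)\times\Hom_{\Gamma_k}(D,\mu)\to H^2(\Gamma_k,\mu)$,
$(\alpha,f)\mapsto f_*\alpha$, is perfect.
\item $|H^1(\Gamma_k,D)|
=|D|^{[k:\Q_p]}\cdot|H^0(\Gamma_k,D)|\cdot|H^2(\Gamma_k,D)|$.
\end{enumerate}
\end{thm}

We need two consequences. The first appears in \cite[\S2.4]{NV}; counting
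gives a proof which is uniform in $p$ and $k$.

\begin{lem}\label{lem:meta}
Every metacyclic $p$-group $G$ is realizable over every $p$-adic field $k$.
\end{lem}

\begin{proof}
Write $G=C\sg{x}$ with $C$ cyclic and normal. Let $I\leq\Gamma_k$ be the
inertia group, and choose an epimorphism
$u\colon\Gamma_k\to\Gamma_k/I\cong\hat\Z\to\sg{x}$. We may assume $C\neq1$.
Let $\Gamma_k$ act on $C$ by conjugation through $u$. As $\hat\Z$ has
cohomological dimension $1$, each subgroup $D\leq C$ gives an exact sequence
$$0\to H^1(\Gamma_k/I,D)\to H^1(\Gamma_k,D)\to\Hom_{\Gamma_k}(I,D)\to0,$$
whose first term has the same order as $H^0(\Gamma_k,D)$. By
Theorem~\ref{thm:tate},
$$|\Hom_{\Gamma_k}(I,D)|=|D|^{[k:\Q_p]}\cdot|\Hom_{\Gamma_k}(D,\mu)|.$$
The unique maximal subgroup $C^p$ of $C$ is also a quotient module of $C$, so
the right side is strictly smaller for $D=C^p$ than for $D=C$. Hence some
cocycle $c\colon\Gamma_k\to C$ has $c(I)=C$, and
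$\gamma\mapsto c(\gamma)u(\gamma)$ is an epimorphism $\Gamma_k\to G$.
\end{proof}

Now let $E/k$ be a finite Galois extension with $\mu_p\subset E$, whose group
$A$ has order prime to $p$. Finite $\F_p[A]$-modules are semisimple, so we may
cancel direct summands. For such a module $W$ put $W^\dagger=\Hom(W,\mu_p)$.
The second consequence is the well-known structure of
$X_E=E^\times/E^{\times p}$, which goes back to Iwasawa \cite{Iwa}.

\begin{lem}\label{lem:module}
$X_E\cong\F_p[A]^{[k:\Q_p]}\oplus\F_p\oplus\mu_p$ as an $A$-module. In
particular $X_E^\dagger\cong X_E$.
\end{lem}

\begin{proof}
For every $W$, Kummer theory gives
$\Hom_A(W,X_E)=H^1(\Gamma_E,W^\dagger)^A=H^1(\Gamma_k,W^\dagger)$. By
Theorem~\ref{thm:tate} this space has dimension
$$[k:\Q_p]\dim W+\dim\Hom_A(W,\mu_p)+\dim\Hom_A(W,\F_p).$$
So every simple module has the same multiplicity on both sides.
\end{proof}

For odd $p$, the Hilbert symbol $(\ ,\ )\colon X_E\times X_E\to\mu_p$ is
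nondegenerate, alternating and $A$-equivariant, and $(a,b)=1$ exactly when the
symbol algebra of degree $p$ attached to $a,b$ splits
\cite[Chapter~XIV]{Ser}. A submodule of $X_E$ is \emph{isotropic} if the
symbol is trivial on it. We fix a generator $\zeta_E$ of $\mu\cap E$. It is
not a $p$-th power in $E$, so its class spans a submodule of $X_E$ isomorphic
to $\mu_p$.

\section{Realizability under extension of local fields}\label{sec:local}

\subsection{Frattini embedding problems}

We write $\Phi(\cP)$ for the Frattini subgroup of a pro-$p$ group $\cP$.

\begin{prop}\label{prop:lift}
Let $m$ be a $p$-adic field and $L/m$ a Galois extension with group $\Delta$,
such that $\mu\subset L$ and the inflation
$H^2(\Delta,\mu)\to H^2(\Gamma_m,\mu)$ is zero. Let
$$1\to N\to\cG\to\Delta\to1$$
be an exact sequence of profinite groups, where $N$ is finite and
$N\leq\Phi(\cP)$ for some closed normal pro-$p$ subgroup $\cP$ of $\cG$. Then
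the projection $\Gamma_m\to\Delta$ lifts to an epimorphism $\Gamma_m\to\cG$.
\end{prop}

\begin{proof}
Any lift is onto: its image $J$ satisfies $(J\cap\cP)N=\cP$, so $J$ contains
$\cP$ and hence $N$. We construct a lift by induction on $|N|$, the case $N=1$
being trivial.

The center $Z$ of $N$ is a $\Delta$-module. If $\phi\colon\Gamma_m\to\cG/Z$
lifts the projection, the obstruction to lifting it further to $\cG$ is the
pullback $o(\phi)\in H^2(\Gamma_m,Z)$ of the class of the extension $\cG$ of
$\cG/Z$. By Theorem~\ref{thm:tate}(1), it suffices to find $\phi$ with
\begin{equation}\label{eq:obs}
f_*o(\phi)=0\quad\text{for all } f\in\Hom_\Delta(Z,\mu).
\end{equation}
Let $R\leq Z$ be the intersection of the kernels of these maps $f$. It is
normal in $\cG$.

\emph{Case I: $R\neq1$.} By induction there is a lift to $\cG/R$. Let $\phi$
be its reduction modulo $Z$. Then $o(\phi)$ vanishes in $H^2(\Gamma_m,Z/R)$,
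and \eqref{eq:obs} holds because every $f$ factors through $Z/R$.

\emph{Case II: $R=1$.} Now $Z$ embeds in a direct sum of copies of $\mu$, so
$\cG$ acts on $Z$ through the cyclotomic character
$\theta\colon\cG\to\Delta\to\Z_p^\times$. We claim that $N=Z$. If not, $N/Z$
contains a subgroup $B/Z$ of order $p$ which is normal in the pro-$p$ group
$\cP/Z$. The group $B$ is abelian, since $Z$ is central in it with cyclic
quotient. Let $\cP$ act on $B$ by
$$g*b=g\,b^{1/\theta(g)}g^{-1}.$$
This action is trivial on $Z$, and also on the group $B/Z$ of order $p$. Hence
$g\mapsto\bigl(b\mapsto(g*b)b^{-1}\bigr)$ is a homomorphism from $\cP$ to the
elementary abelian group $\Hom(B/Z,Z)$. It kills $\Phi(\cP)$, and so it kills
$N$. Since $\theta(N)=1$, this says that $N$ centralizes $B$, contradicting
$B\neq Z$.

Thus $\cG/Z=\Delta$, and we let $\phi$ be the projection. Each $f_*o(\phi)$ is
inflated from $H^2(\Delta,\mu)$, and is zero by hypothesis.
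\end{proof}

\subsection{Isotropic submodules}

In this subsection $p$ is odd, and $E/k$ is a finite Galois extension of
$p$-adic fields with $\mu_p\subset E$, whose group $A$ has order prime to $p$.
The first lemma supplies fields to which Proposition~\ref{prop:lift} applies.

\begin{lem}\label{lem:kummer}
Let $Y\leq X_E$ be a submodule containing $\zeta_E$, and let
$L=E(\mu,Y^{1/p})$.
\begin{enumerate}
\item $\Gal(L/k)\cong(\Z_p\times Y_0^\dagger)\rtimes A$, where
$Y\cong\mu_p\oplus Y_0$ and $A$ acts trivially on $\Z_p$.
\item If $Y$ is isotropic, the inflation
$H^2(\Gal(L/k),\mu)\to H^2(\Gamma_k,\mu)$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\zeta=\zeta_E$, write $Y=\sg{\zeta}\oplus Y_0$ as $A$-modules, and
let $L_0=E(Y_0^{1/p})$. Then $V=\Gal(L_0/E)\cong Y_0^\dagger$. As $p$ is odd,
$E(\mu)/E$ is a $\Z_p$-extension, and $A$ acts trivially on its group because
$k(\mu)/k$ is abelian. Its first layer $E(\zeta^{1/p})$ is not contained in
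$L_0$, so $\Gal(L/E)=\Z_p\times V$. The extension of $A$ by this pro-$p$ group
splits, since $p\nmid|A|$.

(2) Restriction to $\Gamma_E$ is injective on $H^2(\Gamma_k,\mu)$, so we may
assume $k=E$. A generator $\gamma$ of $\Gal(L/L_0)\cong\Z_p$ acts on $\mu$ by
a $p$-adic unit other than $1$, so $\gamma-1$ maps $\mu$ onto itself, with
kernel $\mu\cap E$. Hence $H^i(\Gal(L/L_0),\mu)=0$ for $i\geq1$, and every
class in $H^2(\Gal(L/E),\mu)$ is inflated from $H^2(V,\mu\cap E)$.

Let $a_1,\dots,a_d$ be a basis of $Y_0$. The universal coefficient sequence
$$0\to\Ext(V,\mu\cap E)\to H^2(V,\mu\cap E)\to\Hom(\Lambda^2V,\mu_p)\to0$$
shows that the middle group is generated by two kinds of classes: those of the
cyclic cocycles of $\Gal(E(a_i^{1/p})/E)$ with parameter $\zeta$, and the cup
products of the Kummer characters of $a_i$ and $a_j$. In $\Br(E)$ they become,
up to sign, the symbol algebras of the pairs $a_i,\zeta$ and $a_i,a_j$. These
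split because $Y$ is isotropic.
\end{proof}

The second lemma is where the degree of $m/k$ enters.

\begin{lem}\label{lem:iso}
Let $m/k$ be a finite extension with $[m:k]\geq3$ and $m\cap E=k$. Put
$F=Em$, and identify $\Gal(F/m)$ with $A$. Then $X_F$ has an isotropic
submodule which contains $\zeta_F$ and is isomorphic to $X_E$.
\end{lem}

\begin{proof}
Let $n=[k:\Q_p]$ and $r=[m:k]$. The module $\F_p\oplus\mu_p$ embeds in
$\F_p[A]^n$: either its two summands are not isomorphic, or $\mu_p\subset k$
and $n\geq2$. So $\F_p[A]^{n(r-2)}\cong\F_p\oplus\mu_p\oplus Q$, where $Q$
contains every simple module of dimension greater than $1$. By
Lemma~\ref{lem:module}, applied to $E/k$ and to $F/m$,
\begin{equation}\label{eq:room}
X_F\cong X_E\oplus X_E^\dagger\oplus Q.
\end{equation}

Let $Y\leq X_F$ be maximal among the isotropic submodules which contain
$\zeta_F$ and embed in $X_E$; the span of $\zeta_F$ is one such. Suppose
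$Y\not\cong X_E$, so that $Y\oplus W$ embeds in $X_E$ for some simple $W$.
Write $Y^\perp=Y\oplus T$. Since $X_F/Y^\perp\cong Y^\dagger$, we have
$X_F\cong Y\oplus Y^\dagger\oplus T$, and comparison with \eqref{eq:room}
shows that
$$W\oplus W^\dagger\oplus Q\ \text{ embeds in }\ T.$$
It suffices to find an isotropic copy of $W$ in $T$, since adding it to $Y$
would contradict maximality.

If $\dim W=1$, any copy will do, as the symbol is alternating. Otherwise $W$
also embeds in $Q$. Put $e=\dim\End_A(W)$ and $h=\dim\Hom_A(W,W^\dagger)$, so
that $h$ is $0$ or $e$. Then
$$\dim\Hom_A(W,T)\geq2e+h>2h.$$
Pulling back the symbol defines a map $\Hom_A(W,T)\to\Hom_A(W,W^\dagger)$,
given by $h$ quadratic forms over $\F_p$. By Chevalley's theorem, $h$
quadratic forms in more than $2h$ variables over a finite field have a common
nonzero root. Such a root is an embedding of the simple module $W$ with
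isotropic image.
\end{proof}

\subsection{Extensions of local fields}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $l/k$ be a $G$-extension. The field $E=l^P(\mu_p)$ is Galois over $k$ of
degree prime to $p$, and $lE/E$ is a $p$-extension. Put $k_1=E\cap m$. If
$[m:k_1]\leq2$ then $p\nmid[m:k]$, so $\Gal(lm/m)$ is a subgroup of $G$ of
index prime to $p$, and we are done.

Assume $[m:k_1]\geq3$. The subgroup $H=\Gal(lk_1/k_1)$ of $G$ has index prime
to $p$, so it contains $P$. We realize it over $m$. Let
$L_1=E(\mu,X_E^{1/p})$, and put
$$\cG=\Gal(lL_1/k_1),\qquad \cP=\Gal(lL_1/E),\qquad N=\Gal(lL_1/L_1).$$
Then $H$ is a quotient of $\cG$, the subgroup $\cP$ is normal and pro-$p$, and
$N$ is finite. Moreover $N\leq\Phi(\cP)$, because $L_1$ contains every cyclic
extension of $E$ of degree $p$.

Let $F=Em$. Lemma~\ref{lem:iso}, over the base field $k_1$, gives an isotropic
submodule $Y\leq X_F$ with $\zeta_F\in Y$ and $Y\cong X_E$. Put
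$L=F(\mu,Y^{1/p})$. By Lemma~\ref{lem:kummer}(1), applied to $E/k_1$ and to
$F/m$,
$$\cG/N=\Gal(L_1/k_1)\cong\Gal(L/m).$$
By Lemma~\ref{lem:kummer}(2), the extension $L/m$ satisfies the hypothesis of
Proposition~\ref{prop:lift}. Therefore $\Gamma_m$ maps onto $\cG$, and hence
onto $H$.
\end{proof}

\section{Extensions of number fields}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $G$ is $M$-admissible, and let $p$ be a prime factor of $|G|$ with
only one prime divisor in $M$. One of the two primes given by
Theorem~\ref{thm:sch} does not divide $p$, so $G(p)$ has a Liedahl
presentation over $M$ by Lemma~\ref{lem:tame}(1).

Conversely, suppose $G$ satisfies Liedahl's condition over $M$. Call a prime
$w$ of $M$ \emph{good for $p$} if some subgroup of $G$ containing a $p$-Sylow
subgroup is realizable over $M_w$. We claim that for each $p$ dividing $|G|$,
either two primes above $p$ are good for $p$, or infinitely many primes are.

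If $G(p)$ is metacyclic and $p$ has two prime divisors in $M$, both are good
by Lemma~\ref{lem:meta}. If $p$ has only one prime divisor in $M$, then $G(p)$
has a Liedahl presentation over $M$, and Lemma~\ref{lem:tame}(2) gives
infinitely many good primes. There remains the case where $G(p)$ is not
metacyclic, so that $p$ is odd and $G(p)$ is normal. As $G$ is $K$-admissible,
there are primes $v_1\neq v_2$ of $K$ and subgroups $G(p)\leq G_i\leq G$ with
$G_i$ realizable over $K_{v_i}$. Both primes divide $p$, by
Lemma~\ref{lem:tame}(1). Choose a prime $w_i$ of $M$ above $v_i$.
Theorem~\ref{thm:local}, applied to $G_i$ and $M_{w_i}/K_{v_i}$, shows that
$w_1$ and $w_2$ are good. This proves the claim.

By the claim we can choose two good primes for each $p$, with all the chosen
primes distinct. The GN-property provides a $G$-extension of $M$ whose
decomposition groups at these primes are isomorphic to the corresponding
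subgroups. At the two primes chosen for $p$ they have index prime to $p$ in
$G$, so $G$ is $M$-admissible by Theorem~\ref{thm:sch}.
\end{proof}

\end{document}
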